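\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\bj}{\mathbf j}
\newcommand{\bt}{\mathbf t}
\newcommand{\msup}{\sideset{}{^+}\sup}

\begin{document}

\title[Bourgain's multi-frequency inequality]{Bourgain's multi-frequency maximal inequality: the noncommutative and multi-parameter cases}
\author{Claude}
\date{Autonomous unpublished manuscript}


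\begin{abstract}
Let $\M$ be a semifinite von Neumann algebra and let $\Xi$ be any set of $N$ frequencies in $\R^d$. For $j\in\Z$, let $\Pi_j$ be the Fourier projection onto the $2^{-j}$-neighborhood of $\Xi$. We prove that every $f\in L_2(\R^d;L_2(\M))$ satisfies
\[
\big\|(\Pi_jf)_{j\in\Z}\big\|_{L_2(\ell_\infty)}\le C_d\log(N+1)\,\|f\|_2 .
\]
This is the noncommutative form of Bourgain's logarithmic lemma.

For separated frequencies, we prove the corresponding inequality for rectangular neighborhoods with $d$ independent side lengths, with constant $C_d(\log(N+1))^d$. As far as we know, this is new even for scalar functions. We also obtain $L_p$ estimates with the optimal power $N^{|1/p-1/2|}$ and a weak type $(1,1)$ estimate. The proofs use a factorization of the column of local Fourier coefficients in place of the classical entropy argument.
\end{abstract}

\maketitle

\section{Introduction}

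Maximal estimates around many frequencies at once are a basic tool in pointwise ergodic theory and in time-frequency analysis. They first appeared in Bourgain's proof of the polynomial ergodic theorem \cite{Bo}, where the frequencies are the centers of the major arcs. They are also central to the return times theorem beyond the duality range \cite{DLTT}. Noncommutative ergodic theory, built on the maximal inequalities of Junge \cite{Ju} and of Junge and Xu \cite{JX2}, has recently reached arithmetic averages \cite{HLRW,HW}, but it has had to do without such estimates. The purpose of this paper is to supply them.

We first recall the classical results. Let $\Xi\subset\R$ consist of $N$ points at mutual distance at least $1$, and let $\Pi_j$ be the Fourier projection onto the $2^{-j}$-neighborhood of $\Xi$. Bourgain \cite[Lemma~4.1]{Bo} proved that
\begin{equation}\label{classical}
\Big\|\sup_{j\ge2}|\Pi_jf|\Big\|_2\le C(\log(N+1))^2\|f\|_2 .
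\end{equation}
Some power of the logarithm is necessary \cite{BKO}. For smooth versions $T_j$ of these projections, Demeter \cite{De} and Nazarov, Oberlin and Thiele \cite{NOT} obtained
\begin{equation}\label{classical-p}
\Big\|\sup_{j}|T_jf|\Big\|_p\le C_{p,\varepsilon}N^{\frac1p-\frac12+\varepsilon}\|f\|_p,\qquad 1<p<2,\quad\varepsilon>0 .
\end{equation}

Two extensions of \eqref{classical} have been missing. The first is to operator-valued functions. In their work on noncommutative polynomial averages, Hong, Li, Ricard and Wang \cite{HLRW} point out that no suitable noncommutative counterpart of \eqref{classical} is available, and they use a different argument for that reason. The second is to several parameters, where each frequency is surrounded by a rectangle whose sides shrink independently. The only result of this kind known to us is due to Krause, Mirek and Trojan \cite{KMT}. It treats scalar functions, two parameters and rational frequencies, and its constant depends on a common denominator of the frequencies.

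We obtain both extensions. Theorem~\ref{main} is the noncommutative version of \eqref{classical}. It holds in every dimension, needs no separation of the frequencies, and has constant $C_d\log(N+1)$. Theorem~\ref{multi} is the $d$-parameter inequality for arbitrary separated frequencies, with constant $C_d(\log(N+1))^d$. Theorems~\ref{Lp} and~\ref{weak} extend \eqref{classical-p}, for separated frequencies, to operator-valued functions and to $1\le p<\infty$, in weak form when $p=1$. No logarithm is lost when $p>2$.

The classical proofs cover the trajectory of a $\mathbb C^N$-valued martingale by balls, and count the balls by stopping times and L\'epingle's inequality. It is not clear how to do this for operators, or with two time parameters. We use instead a factorization resembling that of Randrianantoanina \cite{Ra}, who computed $K$-functionals of noncommutative martingale Hardy spaces without stopping times. He writes a column $x$ as a product $\alpha\beta$, where $\beta$ is built from a function of the square function of $x$ and $\alpha$ lies in $L_2$, and then treats the two factors separately. Such factorizations go back to the algebraic atoms of \cite{HJP,Pe}. We factor the column of local Fourier coefficients of $f$, with a power of its square function as the weight $\beta$. The $N$ characters act only on the left factor $\alpha$, and their orthogonality is available there because $\alpha$ is almost in $L_2$. A maximal inequality for the $N\times N$ matrix $\alpha\alpha^*$, used as in Junge's asymmetric form of Doob's inequality \cite{Ju}, then encloses the whole trajectory in a single ellipsoid. Unlike coverings by balls, this step can be iterated in several parameters. Thus the proof is noncommutative even when $f$ is scalar.

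Section~2 collects the facts we need on maximal norms, averages and local Fourier coefficients. Section~3 contains the main theorems and their proofs. Section~4 gives discrete and oscillation versions and discusses sharpness.

\section{Definitions and preliminary results}

We write $A\lesssim_\gamma B$ when $A\le CB$ with $C$ depending only on $\gamma$. The exponent conjugate to $r$ is $r'$. On $\R^d$ we use the norm $|x|=\max_n|x_n|$, and a set is \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$.

\subsection{Maximal norms and factorizations}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and put $\A=L_\infty(\R^d)\overline\otimes\M$. The natural traces on $\A$ and on matrix algebras over $\A$ are also written $\tau$; matrix traces are not normalized. We refer to \cite{PX} for noncommutative $L_p$-spaces.

Let $x$ be a rectangular matrix of $\tau$-measurable operators, and let $A$ and $B$ be positive square matrices of the matching sizes. We write
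\[
x\prec(A,B)\qquad\text{if}\qquad\begin{pmatrix}A&x\\x^*&B\end{pmatrix}\ge0 .
\]
Equivalently, $x=A^{1/2}yB^{1/2}$ for some contraction $y$. We always have $ab\prec(aa^*,b^*b)$. The relation $x\prec(A,B)$ persists if $A$ and $B$ are increased, if $(A,B)$ is replaced by $(tA,t^{-1}B)$ with $t>0$, or if $x$ is multiplied by a scalar of modulus one. Such relations may be added. For $\nu\in L_1(\R^d)$ and entries in $L_p$-spaces over $\A$, it follows that $x\prec(A,B)$ implies
\begin{equation}\label{rules}
cxc'\prec(cAc^*,c'^*Bc')\qquad\text{and}\qquad\nu*x\prec(|\nu|*A,|\nu|*B).
\end{equation}

The norm of a family $(x_i)_{i\in I}$ in the maximal space $L_p(\ell_\infty)$ of Pisier \cite{Pi} and Junge \cite{Ju} is
\[
\Big\|\msup_{i\in I}x_i\Big\|_p=\inf\big\{\|A\|_p^{1/2}\|B\|_p^{1/2}:\ x_i\prec(A,B)\text{ for all }i\in I\big\}.
\]
It is the supremum of the norms of the finite subfamilies \cite[Section~2]{JX2}. For scalar functions it equals $\|\sup_i|x_i|\|_p$. The second part of the next lemma is the noncommutative Rademacher--Menshov inequality; see \cite{DJ}.

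\begin{lemma}\label{L2}
\begin{enumerate}[{\rm(i)}]
\item If $I=\bigcup_bI_b$, then
\[
\Big\|\msup_{i\in I}x_i\Big\|_2^2\le\sum_b\Big\|\msup_{i\in I_b}x_i\Big\|_2^2 .
\]
In particular, the left side is at most $\sum_i\|x_i\|_2^2$.
\item If $y_1,\dots,y_K$ are orthogonal in $L_2$, then
\[
\Big\|\msup_{n\le K}\sum_{l\le n}y_l\Big\|_2\le(2+\log_2K)\Big(\sum_l\|y_l\|_2^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x_i\prec(A_b,B_b)$ for $i\in I_b$, normalized so that $\|A_b\|_2=\|B_b\|_2$. Put $A=(\sum_bA_b^2)^{1/2}$ and $B=(\sum_bB_b^2)^{1/2}$. The square root is operator monotone, so $A_b\le A$ and $B_b\le B$. This gives the first assertion of (i). The second follows from $x\prec(|x^*|,|x|)$.

For (ii), split each partial sum into dyadic blocks of distinct lengths. By (i) and orthogonality, the blocks of a fixed length have maximal norm at most $(\sum_l\|y_l\|_2^2)^{1/2}$. Now sum over the lengths.
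\end{proof}

Our factorizations will have different exponents on the two sides. The following lemma restores the symmetry. It rests on the extremal property of the operator geometric mean \cite{An,PW}, whose proof we include.

\begin{lemma}\label{mean}
Let $1\le p<\infty$ and $1\le r,s\le\infty$ with $1/r+1/s=2/p$. Suppose that $x_i\prec(A_1,B_1)$ and $x_i^*\prec(A_2,B_2)$ for all $i$, where $\|A_n\|_r\|B_n\|_s\le K^2$ for $n=1,2$. Then $\|\msup_ix_i\|_p\le2K$.
\end{lemma}

\begin{proof}
After rescaling, we may assume that $\|A_n\|_r\le K$ and $\|B_n\|_s\le K$. Let $A=(A_1+A_2)/2$ and $B=(B_1+B_2)/2$. The real and imaginary parts of each $x_i$ are $\prec(A,B)$. It therefore suffices to find $G\ge0$ with $\|G\|_p\le K$ such that $x\prec(G,G)$ for every self-adjoint $x\prec(A,B)$.

Put $D=A+B$. Write $A=D^{1/2}aD^{1/2}$ and $B=D^{1/2}bD^{1/2}$, where $a,b\ge0$ and $a+b$ is the support projection of $D$. Then $a$ and $b$ commute. Set
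\[
G=(D^{1/2}a^{1/2})(b^{1/2}D^{1/2})\ge0 .
\]
H\"older's inequality gives $\|G\|_p\le\|A\|_r^{1/2}\|B\|_s^{1/2}\le K$.

Let $x=x^*\prec(A,B)$. By the polar decompositions of $D^{1/2}a^{1/2}$ and $b^{1/2}D^{1/2}$, we have $x=D^{1/2}zD^{1/2}$, where $z=a^{1/2}yb^{1/2}$ and $\|y\|\le1$. Since $z$ is supported under $D$ on both sides, $z=z^*$. For $\varepsilon>0$, put $a_\varepsilon=a+\varepsilon$ and $b_\varepsilon=b+\varepsilon$, and write $z=a_\varepsilon^{1/2}y_\varepsilon b_\varepsilon^{1/2}$ with $\|y_\varepsilon\|\le1$. Then
\[
(a_\varepsilon b_\varepsilon)^{-1/4}z(a_\varepsilon b_\varepsilon)^{-1/4}=ky_\varepsilon k^{-1},\qquad k=a_\varepsilon^{1/4}b_\varepsilon^{-1/4}.
\]
The left side is self-adjoint and the right side has spectral radius at most $1$. Hence $\pm z\le(a_\varepsilon b_\varepsilon)^{1/2}$. Letting $\varepsilon\to0$, we obtain $\pm x\le G$, which is equivalent to $x\prec(G,G)$.
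\end{proof}

\subsection{Maximal inequalities for martingales and averages}

Let $(\E_j)$ be the trace preserving conditional expectations of an increasing or decreasing filtration of a semifinite algebra $\N$. We use two known results. The first is Junge's Doob inequality \cite{Ju}, with the order of the constant taken from \cite{JX1,JX2}. For $1<r\le\infty$ and $0\le w\in L_r(\N)$, there is $W$ such that
\begin{equation}\label{doob}
\E_jw\le W\ \text{ for all }j,\qquad\|W\|_r\le C(r')^2\|w\|_r,
\end{equation}
where $C$ is an absolute constant. The second is Cuculescu's inequality \cite{Cu}. For $0\le w\in L_1(\N)$ and $\mu>0$, there is a projection $q\in\N$ such that
\begin{equation}\label{cuc}
q(\E_jw)q\le\mu\ \text{ for all }j,\qquad\tau(1-q)\le8\mu^{-1}\|w\|_1 .
\end{equation}
For finite filtrations \eqref{cuc} holds with $1$ in place of $8$. In general, take a weak$^*$ cluster point $h$ of the projections for finite subfiltrations at level $\mu/4$, and let $q=\chi_{[1/2,1]}(h)$.

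As in \cite{Me}, we pass to averages by means of shifted dyadic systems. For $\omega\in\{0,\frac13,\frac23\}^d$ and $j\in\Z$, let $\E_j^\omega$ be the conditional expectation onto the functions that are constant on the cubes
\[
2^j\big([0,1)^d+n+(-1)^j\omega\big),\qquad n\in\Z^d .
\]
For each $\omega$ this is a decreasing filtration. Every cube of side less than $2^j/3$ lies in a cube of generation $j$ of one of these systems.

Put $\rho(x)=(1+|x|)^{-d-1}$, and write $\phi_t(x)=t^{-d}\phi(x/t)$ for the dilates of a function $\phi$. The kernel $\rho_t$ is dominated by a multiple of $\sum_{n\ge0}2^{-n}|Q_n|^{-1}\chi_{Q_n}$, where $Q_n=[-2^nt,2^nt]^d$. Hence, for positive operator-valued $w$,
\begin{equation}\label{domination}
\rho_t*w\le C_d\sum_\omega\sum_{n\ge0}2^{-n}\E^\omega_{j(t)+n}w,
\end{equation}
where $j(t)$ is the least integer with $2^{j(t)}>6t$.

\begin{definition}
A family $(\phi_i)_{i\in I}$ in $L_1(\R^d)$ is \emph{admissible of order $m$}, with constant $K$, if the following conditions hold.
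\begin{enumerate}[{\rm(a)}]
\item Each $\widehat{\phi_i}$ is supported in $[-\frac14,\frac14]^d$.
\item For every semifinite $\N$, every $1<r\le\infty$ and every positive $w\in L_r(L_\infty(\R^d)\overline\otimes\N)$, there is $W$ such that $|\phi_i|*w\le W$ for all $i$ and $\|W\|_r\le K(r')^{2m}\|w\|_r$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{examples}
Let $\phi$ be a Schwartz function with $\widehat\phi$ supported in $[-\frac14,\frac14]^d$. Then $(\phi_t)_{t\ge1}$ is admissible of order $1$. The family
\[
\phi_\bt(x)=(t_1\cdots t_d)^{-1}\phi(x_1/t_1,\dots,x_d/t_d),\qquad\bt\in[1,\infty)^d,
\]
is admissible of order $d$. The constants depend only on $\phi$.
\end{lemma}

\begin{proof}
Since $|\phi|\lesssim_\phi\rho$, the first assertion follows from \eqref{doob} and \eqref{domination}. For the second, use $|\phi(x)|\lesssim_\phi\prod_n(1+|x_n|)^{-2}$. Apply the one-dimensional estimate to $w$ in the variable $x_1$, with the other variables absorbed into $\N$. Apply it to the resulting majorant in the variable $x_2$, and continue. Each step costs a factor $C(r')^2$.
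\end{proof}

\subsection{Local Fourier coefficients}

Let $\Xi=\{\xi_1,\dots,\xi_N\}$ be $1$-separated. Put $\theta_k(x)=e^{2\pi i\xi_k\cdot x}$, and let $\Theta=(\theta_1,\dots,\theta_N)$ be the corresponding row. Thus $\Theta\Theta^*=N$, while $\Theta^*\Theta$ is an $N\times N$ matrix. Fix a Schwartz function $\psi$ such that $0\le\widehat\psi\le1$, $\widehat\psi=1$ on $[-\frac14,\frac14]^d$, and $\widehat\psi$ is supported in $(-\frac12,\frac12)^d$. For $f\in L_p(\A)$ and $W\in L_r(M_N(\A))$, define
\[
Jf=\psi*(\Theta^*f),\qquad\Gamma(W)=\Theta\,(|\psi|*W)\,\Theta^* .
\]
The column $Jf$ lists the local Fourier coefficients of $f$. Its modulus is the square function $|Jf|=(\sum_k|\psi*(\overline{\theta_k}f)|^2)^{1/2}$.

\begin{lemma}\label{local}
\begin{enumerate}[{\rm(i)}]
\item For every cube $Q$ of side $1$, we have $\int_Q\Theta^*\Theta\le C_d$ in $M_N$. Consequently $|\psi|*(\Theta^*\Theta)\le C_d$ everywhere, and the same holds with $\psi$ reflected.
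\item $\|Jf\|_p\lesssim_dN^{(\frac1p-\frac12)_+}\|f\|_p$ for $1\le p\le\infty$.
\item $\|\Gamma(W)\|_r\lesssim_dN^{1/r'}\|W\|_r$ for $1\le r\le\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a Schwartz function $\eta\ge\chi_{[0,1]^d}$ with $\widehat\eta$ supported in $(-1,1)^d$. By separation,
\[
\int\eta(x-z)\Big|\sum_kc_k\theta_k(x)\Big|^2dx=\widehat\eta(0)\sum_k|c_k|^2
\]
for all $z\in\R^d$ and $c\in\mathbb C^N$. This gives the first assertion. The second follows because the suprema of $|\psi|$ over the unit lattice cubes are summable.

(ii) For $p=1$ we have $\|Jf\|_1\le\|\psi\|_1\sqrt N\|f\|_1$. For $p=2$, the functions $\widehat\psi(\cdot-\xi_k)$ have disjoint supports, so $\|Jf\|_2\le\|f\|_2$. For $p=\infty$, \eqref{rules} gives $Jf\prec(|\psi|*(\Theta^*\Theta),|\psi|*(f^*f))$, and so $\|Jf\|_\infty\lesssim_d\|f\|_\infty$ by (i). The other cases follow by complex interpolation.

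(iii) Clearly $\|\Gamma(W)\|_\infty\le N\|\psi\|_1\|W\|_\infty$. If $W\ge0$, then (i) gives
\[
\tau(\Gamma(W))=\int\tau\Big(W(z)\int|\psi(x-z)|\,\Theta(x)^*\Theta(x)\,dx\Big)dz\lesssim_d\|W\|_1 .
\]
Hence $\Gamma$ is bounded on $L_1$ independently of $N$. Interpolation finishes the proof.
\end{proof}

\section{Multi-frequency maximal inequalities}

Our two main results concern sharp Fourier projections. The first has one parameter and makes no assumption on the frequencies.

\begin{theorem}\label{main}
Let $\Xi\subset\R^d$ have $N$ elements. For $j\in\Z$, let $\Pi_j$ be the Fourier projection onto $R_j=\Xi+[-2^{-j},2^{-j}]^d$. Then, for every $f\in L_2(\A)$,
\[
\Big\|\msup_{j\in\Z}\Pi_jf\Big\|_2\lesssim_d\log(N+1)\,\|f\|_2 .
\]
\end{theorem}

The second has $d$ parameters.

\begin{theorem}\label{multi}
Let $\Xi\subset\R^d$ be a $\delta$-separated set with $N$ elements. For $\bj\in\Z^d$ with $j_1,\dots,j_d\ge4$, let $\Pi_\bj$ be the Fourier projection onto
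\[
R_\bj=\Xi+\prod_{n=1}^d[-2^{-j_n}\delta,2^{-j_n}\delta].
\]
Then, for every $f\in L_2(\A)$,
\[
\Big\|\msup_\bj\Pi_\bj f\Big\|_2\lesssim_d(\log(N+1))^d\,\|f\|_2 .
\]
\end{theorem}

Both will be derived from estimates for smooth cut-offs. Let $\Xi$ be $1$-separated with $N$ elements, and let $(\phi_i)_{i\in I}$ be admissible of order $m$ with constant $K$. Define
\begin{equation}\label{T}
T_if=\sum_{k=1}^N\theta_k\,\big(\phi_i*(\overline{\theta_k}f)\big).
\end{equation}
This is the Fourier multiplier with symbol $\sum_k\widehat{\phi_i}(\cdot-\xi_k)$. Everything rests on the following factorization.

\begin{proposition}\label{key}
Let $1<p<\infty$ and $1<r,s\le\infty$ with $1/r+1/s=2/p$. For every $f\in L_p(\A)$ there are positive $A\in L_r(\A)$ and $B\in L_s(\A)$ such that $T_if\prec(A,B)$ for all $i\in I$ and
\[
\|A\|_r^{1/2}\|B\|_s^{1/2}\lesssim_dK(r's')^m\,N^{\frac1{2r'}+(\frac1p-\frac12)_+}\|f\|_p .
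\]
\end{proposition}

\begin{proof}
Let $U=Jf$. Since $\psi*\phi_i=\phi_i$, we have
\begin{equation}\label{synthesis}
T_if=\Theta\,(\phi_i*U)=\Theta\,(\psi*\phi_i*U).
\end{equation}
Let $U=v|U|$ be the polar decomposition. Factor the column as
\[
U=\alpha\beta,\qquad\alpha=v|U|^{p/(2r)},\qquad\beta=|U|^{p/(2s)},
\]
with $\beta=1$ if $s=\infty$. Then $\alpha\alpha^*\in L_r(M_N(\A))$ and $\beta^*\beta\in L_s(\A)$, with norms $\|U\|_p^{p/r}$ and $\|U\|_p^{p/s}$ respectively.

Apply admissibility with $\N=M_N(\M)$ to $\alpha\alpha^*$, and with $\N=\M$ to $\beta^*\beta$. We obtain $W$ and $V$ such that, for all $i$,
\[
|\phi_i|*(\alpha\alpha^*)\le W,\qquad|\phi_i|*(\beta^*\beta)\le V,
\]
and
\[
\|W\|_r\le K(r')^{2m}\|U\|_p^{p/r},\qquad\|V\|_s\le K(s')^{2m}\|U\|_p^{p/s}.
\]
Since $U\prec(\alpha\alpha^*,\beta^*\beta)$, it follows from \eqref{rules} that $\phi_i*U\prec(W,V)$. Convolving with $\psi$ and multiplying on the left by $\Theta$, we deduce from \eqref{synthesis} that
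\[
T_if\prec\big(\Gamma(W),|\psi|*V\big).
\]
Put $A=\Gamma(W)$ and $B=|\psi|*V$. By Lemma~\ref{local}(iii),
\[
\|A\|_r^{1/2}\|B\|_s^{1/2}\lesssim_dK(r's')^mN^{1/(2r')}\|U\|_p .
\]
Lemma~\ref{local}(ii) completes the proof.
\end{proof}

It remains to choose the exponent of the left factor.

\begin{theorem}\label{Lp}
Let $(T_i)$ be as in \eqref{T} and let $f\in L_p(\A)$.
\begin{enumerate}[{\rm(i)}]
\item If $1<p\le2$, then
\[
\Big\|\msup_iT_if\Big\|_p\lesssim_{d,m,p}KN^{\frac1p-\frac12}(\log(N+1))^m\|f\|_p .
\]
\item If $2<p<\infty$, then
\[
\Big\|\msup_iT_if\Big\|_p\lesssim_{d,m,p}KN^{\frac12-\frac1p}\|f\|_p .
\]
Moreover, there is $F\ge0$ with $\|F^{1/2}\|_p$ obeying the same bound such that $|T_if|^2\le F$ and $|(T_if)^*|^2\le F$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The adjoints $(T_if)^*$ are given by \eqref{T} for $f^*$, the set $-\Xi$ and the family $(\overline{\phi_i})$. So Proposition~\ref{key} applies to them as well. By Lemma~\ref{mean},
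\begin{equation}\label{general}
\Big\|\msup_iT_if\Big\|_p\lesssim_dK(r's')^mN^{\frac1{2r'}+(\frac1p-\frac12)_+}\|f\|_p
\end{equation}
whenever $1<r,s\le\infty$ and $1/r+1/s=2/p$.

If $1<p\le2$, take $r'=\max\{p',\log(N+1)\}$. Then
\[
\frac1s=\frac2p-1+\frac1{r'}>0,\qquad\frac1{s'}=\frac2{p'}-\frac1{r'}\ge\frac1{p'} .
\]
Thus $s$ is an allowed exponent and $s'\le p'$. Also $N^{1/(2r')}\le\sqrt e$, and (i) follows.

If $p>2$, take $r=p/2$ and $s=\infty$, so that $1/(2r')=1/2-1/p$. This gives the first assertion of (ii). The second follows because $x\prec(A,B)$ implies $xx^*\le\|B\|_\infty A$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Fix a smooth function $\gamma$ on $\R$ with $\chi_{[-1,1]}\le\gamma\le\chi_{[-2,2]}$, and define $\phi$ by
\begin{equation}\label{phi}
\widehat\phi(\xi)=\prod_{n=1}^d\gamma(8\xi_n).
\end{equation}
We reduce to separated frequencies by isolating the scales at which clusters merge, as is done for scalar functions in \cite{DLTT,NOT}.

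Call $j\in\Z$ \emph{critical} if two points of $\Xi$ are at a distance belonging to $(2^{-j-1},2^{-j+4}]$. Each pair of distinct points produces five critical integers. Hence there are at most $5N(N-1)/2$ of them.

\begin{lemma}\label{block}
If $S$ is a finite interval of noncritical integers, then for every $g\in L_2(\A)$,
\[
\Big\|\msup_{j\in S}\Pi_jg\Big\|_2\lesssim_d\log(N+1)\|g\|_2 .
\]
\end{lemma}

\begin{proof}
For $j\in S$, the condition $|\xi-\xi'|\le2^{-j-1}$ defines an equivalence relation on $\Xi$. Indeed, a distance at most $2^{-j}$ must be at most $2^{-j-1}$, because $j$ is not critical. For the same reason the relation is unchanged when $j$ is replaced by $j+1\in S$. Let $\Xi_S$ contain one point from each class. This set is $2^{-j+4}$-separated for every $j\in S$.

Let $P_j$ be the Fourier multiplier with symbol
\[
m_j(\xi)=\sum_{\zeta\in\Xi_S}\widehat\phi\big(2^{j-3}(\xi-\zeta)\big),\qquad j\in S .
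\]
Put $j_0=\min S$ and dilate the frequencies by $2^{j_0-3}$. The operators $P_j$ then take the form \eqref{T}, with a $1$-separated set and the kernels $\phi_t$, $t=2^{j-j_0}\ge1$. By Lemma~\ref{examples} and Theorem~\ref{Lp}(i),
\[
\Big\|\msup_{j\in S}P_jg\Big\|_2\lesssim_d\log(N+1)\|g\|_2 .
\]
We have $0\le m_j\le1$, and $m_j$ vanishes outside $R_{j-1}$. Every point of $R_{j+1}$ lies within $2^{-j}$ of $\Xi_S$, so $m_j=1$ on $R_{j+1}$. Thus $|m_j-\chi_{R_j}|\le\chi_{R_{j-1}\setminus R_{j+1}}$, and Plancherel's theorem gives
\[
\sum_{j\in S}\|P_jg-\Pi_jg\|_2^2\le2\|g\|_2^2 .
\]
The conclusion follows from Lemma~\ref{L2}(i).
\end{proof}

It is enough to prove the theorem with $j$ in a finite interval of integers. Split this interval into consecutive blocks $[j_b,j_{b+1})$, $1\le b\le L$, each of which is a single critical integer or a maximal run of noncritical ones. Then $L\le5N^2$. Put
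\[
g_b=\Pi_{j_b}f-\Pi_{j_{b+1}}f .
\]
The sets $R_j$ decrease. Hence $g_1,\dots,g_L$ and $\Pi_{j_{L+1}}f$ are orthogonal, and
\[
\Pi_jf=\Pi_{j_{b+1}}f+\Pi_jg_b\qquad\text{for }j_b\le j<j_{b+1}.
\]
The terms $\Pi_{j_{b+1}}f$ are the partial sums of the orthogonal family $\Pi_{j_{L+1}}f,g_L,\dots,g_2$. By Lemma~\ref{L2}(ii), their maximal norm is at most $(2+\log_2L)\|f\|_2$. By Lemmas~\ref{L2}(i) and~\ref{block}, the square of the maximal norm of the remaining terms is at most
\[
\sum_b\Big\|\msup_{j_b\le j<j_{b+1}}\Pi_jg_b\Big\|_2^2\lesssim_d(\log(N+1))^2\sum_b\|g_b\|_2^2\le(\log(N+1))^2\|f\|_2^2 .
\]
Here the blocks with one element are estimated trivially. This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{multi}}

By dilation we may assume that $\delta=1$. For $\bj$ with all $j_n\ge3$, let $T_\bj$ be the operator \eqref{T} associated with $\phi_\bt$, where $\phi$ is given by \eqref{phi} and $t_n=2^{j_n-3}$. By Lemma~\ref{examples} and Theorem~\ref{Lp}(i),
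\begin{equation}\label{smooth-multi}
\Big\|\msup_\bj T_\bj g\Big\|_2\lesssim_d(\log(N+1))^d\|g\|_2,\qquad g\in L_2(\A).
\end{equation}

For $u\in\R$, put $\epsilon_j(u)=(\gamma-\chi_{[-1,1]})(2^ju)$. This function takes values in $[0,1]$ and vanishes unless $2^{-j}<|u|\le2^{1-j}$. Hence the $\epsilon_j$ are disjointly supported, and $\gamma(2^{j-1}u)\epsilon_j(u)=\epsilon_j(u)$.

The cubes $\xi_k+[-\frac14,\frac14]^d$ are disjoint, and their union contains $R_\bj$ when all $j_n\ge4$. On the $k$th cube, write $u=\xi-\xi_k$. There we have
\begin{equation}\label{expand}
\chi_{R_\bj}(\xi)=\prod_{n=1}^d\big(\gamma(2^{j_n}u_n)-\epsilon_{j_n}(u_n)\big).
\end{equation}
For $S\subset\{1,\dots,d\}$ and $\mathbf l=(l_n)_{n\in S}$ with all $l_n\ge4$, let $f_{S,\mathbf l}$ be the image of $f$ under the multiplier that equals $\prod_{n\in S}\epsilon_{l_n}(u_n)$ on each cube and vanishes elsewhere. Disjointness of supports gives $\sum_{\mathbf l}\|f_{S,\mathbf l}\|_2^2\le\|f\|_2^2$. Expanding \eqref{expand}, we find
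\[
\Pi_\bj f=\sum_S(-1)^{|S|}\,T_{\bj-\mathbf 1_S}\,f_{S,\bj|_S},
\]
where $\mathbf 1_S$ is the indicator vector of $S$. Fix $S$ and group the indices $\bj$ according to $\bj|_S$. Lemma~\ref{L2}(i) and \eqref{smooth-multi} yield
\[
\Big\|\msup_\bj T_{\bj-\mathbf 1_S}f_{S,\bj|_S}\Big\|_2^2\lesssim_d(\log(N+1))^{2d}\sum_{\mathbf l}\|f_{S,\mathbf l}\|_2^2\le(\log(N+1))^{2d}\|f\|_2^2 .
\]
Summing over the $2^d$ sets $S$ finishes the proof.\qed

\subsection{The endpoint $p=1$}

We return to a $1$-separated set $\Xi$ with $N$ elements and to the one-parameter family.

\begin{theorem}\label{weak}
Let $\phi$ be as in Lemma~\ref{examples}, and let $(T_t)_{t\ge1}$ be the operators \eqref{T} associated with $(\phi_t)_{t\ge1}$. For every $f\in L_1(\A)$ and $\lambda>0$ there is a projection $e\in\A$ such that
\[
\sup_{t\ge1}\|e(T_tf)e\|_\infty\le\lambda,\qquad\tau(1-e)\lesssim_\phi\sqrt N\log(N+1)\,\frac{\|f\|_1}\lambda .
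\]
\end{theorem}

In this case both factors of $Jf$ lie in $L_2$, and we need a weak type estimate for the left one. Building a majorant from Cuculescu projections at several levels is a standard device; see \cite{Di}. The point here is that about $\log N$ levels suffice. Let $L$ be the least positive integer with $2^L\ge N$.

\begin{lemma}\label{left}
For $0\le w\in L_1(M_N(\A))$ and $\lambda>0$, there is a projection $e\in\A$ such that
\[
e\,\Theta(\rho_t*w)\Theta^*e\le C_d\lambda\ \text{ for all }t\ge1,\qquad\tau(1-e)\lesssim_dL^2\lambda^{-1}\|w\|_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{domination}, it suffices to fix $\omega$ and to treat the operators $w_j=\E_j^\omega w$, $j\ge0$, in place of $\rho_t*w$. We then take the infimum of the $3^d$ projections so obtained. We work in the subalgebra $\N\subset M_N(\A)$ of functions that are constant on the unit cubes of this system.

Put $\mu_n=2^n\lambda/(N(L+1))$ for $0\le n\le L$. Let $q_n\in\N$ be given by \eqref{cuc} for $w_0$ at level $\mu_n$. Define
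\[
e_n=q_n\wedge\dots\wedge q_L,\qquad\pi_0=e_0,\qquad\pi_n=e_n-e_{n-1}\quad(1\le n\le L).
\]
Then $\tau(1-e_n)\le16\|w\|_1/\mu_n$, and so $\tau(\pi_n)\le32\|w\|_1/\mu_n$ for $n\ge1$. Since $\sum_n\pi_n=e_L$ and $\pi_n\le q_n$, we have for all $j\ge0$
\[
e_Lw_je_L\le(L+1)\sum_{n=0}^L\pi_nw_j\pi_n\le\frac\lambda N+W,\qquad W=(L+1)\sum_{n=1}^L\mu_n\pi_n .
\]
Here $\|W\|_1\le32L(L+1)\|w\|_1$. As $W$ is constant on unit cubes, Lemma~\ref{local}(i) gives $\tau(\Theta W\Theta^*)\lesssim_dL^2\|w\|_1$. Therefore the projection $e'=\chi_{[0,\lambda]}(\Theta W\Theta^*)$ satisfies $\tau(1-e')\lesssim_dL^2\|w\|_1/\lambda$.

Let $1-e''\in\A$ be the left support of the row $\Theta(1-e_L)$. Left and right supports have the same trace, so
\[
\tau(1-e'')\le\tau(1-e_L)\le16(L+1)\|w\|_1/\lambda .
\]
Put $e=e'\wedge e''$. Then $e\Theta=e\Theta e_L$. Using $\Theta\Theta^*=N$, we conclude that
\[
e\Theta w_j\Theta^*e\le\lambda e+e\Theta W\Theta^*e\le2\lambda .\qedhere
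\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $U=Jf$, so that $\|U\|_1\lesssim_d\sqrt N\|f\|_1$ and $U\prec(|U^*|,|U|)$. Since $|\phi|\le C_\phi\rho$, it follows from \eqref{synthesis} and \eqref{rules} that
\[
T_tf\prec\big(C_\phi\Theta(\rho_t*|U^*|)\Theta^*,\ C_\phi\,\rho_t*|U|\big).
\]
Apply Lemma~\ref{left} to $|U^*|$ at level $L\lambda$. Apply it also to $|U|$ at level $\lambda/L$, with the single frequency $0$. The infimum $e$ of the two projections satisfies $\tau(1-e)\lesssim_dL\|U\|_1/\lambda$, and
\[
\|e(T_tf)e\|_\infty\lesssim_\phi(L\lambda)^{1/2}(\lambda/L)^{1/2}=\lambda .
\]
Adjusting $\lambda$ by a constant gives the result.
\end{proof}

\section{Applications and sharpness}

In ergodic theory these inequalities are used on the integers. They transfer to $\Z^d$ by sampling.

\begin{corollary}\label{discrete}
Theorems~\ref{main} and~\ref{multi} hold for $f\in\ell_2(\Z^d;L_2(\M))$ and $\Xi\subset\R^d/\Z^d$, with $\delta\le1$ in the second case.
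\end{corollary}

\begin{proof}
Identify the torus with $Q=[-\frac12,\frac12)^d$ and put $\widetilde\Xi=\Xi+\{-1,0,1\}^d\subset\R^d$. This set has $3^dN$ elements and is $\delta$-separated if $\Xi$ is. Its neighborhoods meet $Q$ in the corresponding neighborhoods of $\Xi$ in the torus.

Define $F$ on $\R^d$ by $\widehat F=\widehat f\chi_Q$, so that $\|F\|_2=\|f\|_2$. Let $G_i$ be the projections of $F$ associated with $\widetilde\Xi$, where $i$ stands for $j$ or $\bj$. Their restrictions to $\Z^d$ are the projections of $f$ that we wish to estimate.

Suppose that $G_i\prec(A,B)$ for all $i$. Choose a Schwartz function $\eta$ with $\widehat\eta=1$ on $Q$. Then $G_i=\eta*G_i$, and so
\[
G_i(n)\prec\big((|\eta|*A)(n),(|\eta|*B)(n)\big),\qquad n\in\Z^d .
\]
By the Cauchy--Schwarz inequality,
\[
\sum_n\|(|\eta|*A)(n)\|_2^2\le\|\eta\|_1\Big(\sup_y\sum_n|\eta(n-y)|\Big)\|A\|_2^2,
\]
and likewise for $B$. Now apply the two theorems to $F$.
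\end{proof}

Convergence is usually deduced from an oscillation inequality. For sharp projections such an inequality follows at once from the maximal one.

\begin{corollary}\label{oscillation}
In the setting of Theorem~\ref{multi}, let $\bj_1\le\bj_2\le\cdots$ be increasing in the coordinatewise order. Then
\[
\Big(\sum_b\Big\|\msup_{\bj_b\le\bj\le\bj_{b+1}}(\Pi_\bj f-\Pi_{\bj_{b+1}}f)\Big\|_2^2\Big)^{1/2}\lesssim_d(\log(N+1))^d\|f\|_2 .
\]
In the setting of Theorem~\ref{main}, the analogous inequality holds with constant $C_d\log(N+1)$. Both inequalities also hold on $\Z^d$.
\end{corollary}

\begin{proof}
The functions $g_b=\Pi_{\bj_b}f-\Pi_{\bj_{b+1}}f$ are orthogonal. For $\bj_b\le\bj\le\bj_{b+1}$ we have $\Pi_\bj f-\Pi_{\bj_{b+1}}f=\Pi_\bj g_b$. Apply the maximal inequality to each $g_b$ and sum the squares.
\end{proof}

The powers of $N$ in Theorem~\ref{Lp} cannot be lowered, even for scalar functions at a single scale. We recall the standard example.

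\begin{proposition}\label{sharp}
Let $1<p<\infty$ and let $\phi$ be given by \eqref{phi}. For every $N$ there is a $1$-separated set with at most $N$ elements for which the operator \eqref{T} with kernel $\phi$ has norm at least $c_{d,p}N^{|1/p-1/2|}$ on $L_p(\R^d)$.
\end{proposition}

\begin{proof}
By duality we may assume that $p\le2$. Khintchine's inequality provides signs with $\|\sum_{k\le N}\pm e^{2\pi ikx}\|_{L_p[0,1]}\gtrsim\sqrt N$. Separating the two signs, we find $S\subset\{1,\dots,N\}$ such that $\|\sum_{k\in S}e^{2\pi ikx}\|_{L_p[0,1]}\gtrsim\sqrt N$. Let $\Xi=\{(k,0,\dots,0):k\in S\}$.

Take a Schwartz function $h$ with $|h|\ge1$ on $[0,1]^d$ and $\widehat h$ supported in $[-\frac18,\frac18]^d$. The function $f=h\sum_{k\le N}e^{2\pi ikx_1}$ satisfies $\|f\|_p\lesssim_{d,p}N^{1/p'}$. Its image is $h\sum_{k\in S}e^{2\pi ikx_1}$, whose norm is at least $c\sqrt N$.
\end{proof}

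\begin{remark}
Theorem~\ref{Lp} is not tied to dilations. Suppose that a family of measures $(\nu_i)$ satisfies condition (b) in the definition of admissibility. Then $(\phi*\nu_i)$ is admissible of the same order, because $|\phi*\nu_i|\le|\phi|*|\nu_i|$. So every operator-valued maximal inequality for positive convolution operators whose constant is $O((r')^{2m})$ has a multi-frequency version, with loss $(\log(N+1))^m$ in $L_2$.
\end{remark}

\begin{remark}
We do not determine the optimal power of the logarithm in Theorems~\ref{main} and~\ref{multi}. By \cite{BKO} it is positive. Our estimates for $p\ne2$ are proved only for separated frequencies.
\end{remark}

\end{document}
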